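# Interlinked cycles with outer cycles: optimal index codes and the limits of optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thapa, Ong and Johnson gave optimal index codes for interlinked-cycle digraphs. Later work allowed cycles among the non-inner vertices, called outer cycles, but proved optimality only for special configurations. For every interlinked-cycle structure whose outer cycles lie in c ≥ 1 strong components, we construct an XOR code within c − 1 symbols of the optimum. The code is optimal, for every message length and among all codes, if c = 1 or if there are at most four inner vertices. Both thresholds are sharp. With only two outer cycles, the acyclic lower bound can fail to be tight and the optimal scalar linear length is NP-hard to compute. With arbitrarily many, the class is as hard as general index coding.

## 1. Setting and previous results

Digraphs are finite, with no loops or parallel arcs. Paths and cycles are directed, and "disjoint" means vertex-disjoint. A *digon* is a cycle of length two.

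In the index coding problem of a digraph D, receiver v wants the message x_v and knows x_u for each arc v → u. We use four parameters.

- β_t(D) is the least number of broadcast bits for t-bit messages, divided by t. Nonlinear codes are allowed.
- β(D) = inf_t β_t(D).
- mr_F(D) is the least length of a scalar linear code over a finite field F.
- mais(D) is the largest order of an acyclic induced subgraph.

Bar-Yossef, Birk, Jayram and Kol [1] identified mr_F(D) with the minimum rank of a matrix that has nonzero diagonal and is zero at every off-diagonal non-arc. We also use the standard bounds from [1]:

mais ≤ β ≤ β_t ≤ mr_{F₂} and mais ≤ mr_F.

Fix a set I of *inner* vertices and call the others *outer*. An *I-path* is a path between distinct inner vertices whose internal vertices are outer.

**Definition [3].** The pair (D, I), with |I| ≥ 2, is an *IC structure* if:

1. no cycle contains exactly one inner vertex;
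2. for all distinct i, j ∈ I there is exactly one I-path P_ij from i to j;
3. every arc and every outer vertex lies on an I-path.

An *outer cycle* is a cycle of D − I. A *cyclic component* is a strong component of D − I that contains a cycle. Throughout,

- N is the number of vertices and K = |I|;
- ν is the maximum number of disjoint outer cycles;
- c is the number of cyclic components.

The main theorem of [2] says that a k-ICC digraph has β_t = N − k + 1 for all t. For k ≥ 2 such a digraph is an IC structure with c = 0, whose inner vertices are the ends of the Type-I paths. The best subsequent results we know are these.

- **No outer cycles.** Thapa, Ong and Johnson [3] proved that N − K + 1 is optimal when c = 0, and that their scheme is optimal when K ≤ 3. A later correction added c = 0 to their definition. Following [4–7], we allow outer cycles.
- **One outer cycle.** Vaddi and Rajan [4] gave optimal codes.
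- **Arbitrary outer cycles.** Bharadwaj and Rajan [5] gave a code of length N − K + 1 and left optimality open.
- **Interlocked outer cycles.** Sasi and Rajan [6, 7] proved that N − K − ν + 2 is optimal under three hypotheses:
  - (H1) Two distinct intersecting outer cycles meet in a single path. They conjectured that this always holds.
  - (H2) Some outer cycle meets every other outer cycle, and every nonempty intersection of two others. This forces c = 1.
  - (H3) For one of two specified bipartitions of I, the I-paths within one part avoid the I-paths within the other.

Vaddi and Rajan [8] treat several overlapping inner sets, but exclude outer cycles. They also report a disproof of the conjecture in [3] that the cover scheme of [3] is optimal on all IC structures. Our negative results concern all codes, or all scalar linear codes, rather than that particular scheme.

## 2. New results

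**Theorem 1.** Let D be an IC structure with c ≥ 1. For every t ≥ 1,

**N − K − ν + 2 ≤ mais(D) ≤ β(D) ≤ β_t(D) ≤ N − K − ν + c + 1.**

The two outer bounds also hold for mr_F(D), for every finite field F. If c = 1 or K ≤ 4, then

**mais(D) = β(D) = β_t(D) = mr_F(D) = N − K − ν + 2.**

Scalar linear codes of these lengths can be constructed in polynomial time.

The case c = 1 removes (H1) and (H3) and replaces (H2) by strong connectivity. Since ν ≥ c, the general upper bound is never worse than that of [5], and it saves ν − c further symbols. We also prove the conjecture that (H1) always holds (Proposition 7).

**Example.** Take I = {1,…,5} and a path z_1 ↔ ⋯ ↔ z_{2m} of digons, with m ≥ 3. Add 1 → z_1 → 3 and 2 → z_{2m} → 4. Add outer vertices a, b with all arcs {3,5} → a → {1,4} and {1,3} → b → {2,5}. Join every ordered inner pair that has no I-path yet by an arc. This IC structure violates both (H2) and (H3). Its optimum is m + 4, whereas N − K + 1 = 2m + 3.

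The next theorem shows that neither threshold in Theorem 1 can be raised.

**Theorem 2.**

**(a)** There is an IC structure with K = 5 and c = 2 for which β_1 = 7 and β_2 = β = 6.

**(b)** There is an IC structure whose only outer cycles are two disjoint digons and for which β ≥ mais + 1/2.

**(c)** Fix a finite field F. For IC structures whose only outer cycles are two disjoint digons, mr_F is N − K or N − K + 1, and deciding which is NP-hard.

**(d)** From any digraph G on n vertices one can construct, in polynomial time, an IC structure D on at most 4n vertices whose outer cycles are c ≤ n disjoint digons, such that f(D) = f(G) + c for each f ∈ {mais, β, β_t, mr_F}.

## 3. The structure of outer cycles

A *partial IC structure* is defined like an IC structure, with "at most one" in place of "exactly one" in condition 2. Everything in this section holds for partial IC structures.

A *route* is a walk whose internal vertices are outer. For a path or cycle P, write P[u,v] for its segment from u to v. An I-path that meets an outer cycle Q *enters* Q at its first vertex on Q and *leaves* Q at its last.

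**Lemma 3.**

(a) If a route of positive length goes from an inner vertex i to an inner vertex j, then i ≠ j, the path P_ij exists, and the route uses all its arcs.

(b) If u precedes v on an I-path P, then every route from u to v uses all arcs of P[u,v].

(c) If an I-path P enters an outer cycle Q at p and leaves it at q, then P[p,q] = Q[p,q].

*Proof.* (a) Delete closed subwalks among the internal vertices. If i = j, the result violates condition 1. Otherwise it is an I-path, hence P_ij.

(b) Replace P[u,v] in P by the given route. By (a), the resulting route uses all arcs of P. The arcs of P[u,v] occur nowhere else in P, so the given route uses them.

(c) This is trivial if p = q. Otherwise apply (b) to Q[p,q]. ∎

**Lemma 4.** Suppose P_ij enters an outer cycle Q at p and leaves it at q. Then every route from i to Q first meets Q at p, and every route from Q to j last meets Q at q.

*Proof.* Suppose a route to j last meets Q at q′ ≠ q. Follow Q from q to q′, and then follow that route from its last visit to q′. The arc of P_ij out of q is not an arc of Q, and the second part of the new route does not visit q. So the new route avoids that arc, contrary to Lemma 3(b). Reversing all arcs gives the statement about p. ∎

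For any vertex q of Q, some I-path uses the arc of Q out of q, and some I-path uses the arc of Q into q. Therefore:

(∗) The I-paths meeting Q do not all leave it at the same vertex, and they do not all enter it at the same vertex.

The next lemma is the key step. It makes Lemma 4 applicable to every inner vertex that can reach Q.

**Lemma 5.** Let I-paths P and P′, ending at j and j′, leave an outer cycle Q at distinct vertices q and q′. If there is a route from an inner vertex i to Q, then P_ij or P_ij′ meets Q.

*Proof.* Let S be a shortest route from i to Q, with last vertex s. Then S is a path and S − s avoids Q. The concatenation of S, Q[s,q] and P[q,j] is a route. So P_ij exists and uses only arcs of this route. The same applies to j′.

Suppose that P_ij and P_ij′ both avoid Q. Then P_ij lies in the union of S − s and P[q,j] − q. It starts in the first of these paths and ends in the second, so they share a vertex w. Since i ≠ j, this vertex is outer. Likewise S − s and P′[q′,j′] − q′ share an outer vertex w′.

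By symmetry, assume that w is no later than w′ on S. The concatenation of P[q,w], S[w,w′] and P′[w′,j′] is a route to j′ that last meets Q at q. This contradicts Lemma 4 for P′. ∎

**Proposition 6.** Some set of ν outer vertices meets every outer cycle. Such a set, together with ν disjoint outer cycles, can be found in polynomial time.

We show that each cycle has a single entry from a suitable root. The rest is the classical greedy argument for reducible flow graphs, due to Frank and Gyárfás [9] and Shamir [10]. Under (H1) and (H2), the proposition appears in [7].

*Proof.* Treat each cyclic component C separately. By condition 3, some inner vertex i has a route to C, and hence to every vertex of C. Let d(v) be the length of a shortest route from i to v.

Let Q be a cycle in C. By (∗) and Lemma 5, some I-path starting at i meets Q. By Lemma 4, all routes from i to Q first meet it at the same vertex g(Q). In particular, g(Q) is the unique vertex of Q that minimizes d.

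*Claim.* If cycles Q and Q′ in C intersect and d(g(Q′)) ≤ d(g(Q)), then g(Q) ∈ Q′.

To see this, take a shortest route from i to g(Q′) and continue along Q′ to a vertex of Q. This route contains g(Q). Its vertices before g(Q′) have d-value less than d(g(Q)). So g(Q) lies on Q′.

Now repeat the following step while a cycle remains, keeping d and g as defined in the original digraph. Choose a remaining cycle Q with d(g(Q)) largest, record it, and delete g(Q). By the claim, this deletion destroys every remaining cycle that meets Q. Hence the recorded cycles are disjoint, and the equally many deleted vertices meet all cycles. Both collections are therefore optimal.

To carry out a step, find a vertex v with d(v) largest among those lying on a remaining cycle whose other vertices have larger d. This needs only reachability tests. ∎

**Proposition 7 (conjectured in [6]).** Two distinct intersecting outer cycles meet in a single path, possibly a single vertex.

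*Proof.* The intersection Q ∩ Q′ is a disjoint union of paths. Suppose there are at least two. Choose two that are consecutive along Q′. Let v be the first vertex of the first and u the last vertex of the second. Each of Q′[v,u] and Q′[u,v] has an arc outside Q. So there are two distinct paths from v to u, and two from u to v. By Lemma 3(b), no I-path contains both u and v.

By Lemma 3(c), an I-path using the arc of Q′ into v enters Q at v. Let i be its start. Similarly, an I-path using the arc of Q′ out of u leaves Q at u. Let j be its end. Finally, take an I-path P′ using the arc of Q out of u. It leaves Q at some q′ ≠ u. Let j′ be its end.

By Lemma 5, P_ij or P_ij′ meets Q. If P_ij does, it contains v and u by Lemma 4, a contradiction. Otherwise P_ij′ contains Q[v,q′], while P′ contains Q[u,q′]. The longer of these two segments contains both u and v, again a contradiction. ∎

For a cyclic component C, let A_C be the set of starts, and B_C the set of ends, of the I-paths that meet C.

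**Lemma 8.** The pairs (i,j) whose I-path meets C form the set A_C × B_C, and A_C ∩ B_C = ∅. The pairs for which C is the *first* cyclic component met form a set A′_C × B_C with A′_C ⊆ A_C.

*Proof.* Suppose P_ij and P_i′j′ meet C. Follow P_ij to its first vertex in C. Then follow a path inside C to the last vertex of P_i′j′ in C, and continue along P_i′j′ to j′. Lemma 3(a) gives i ≠ j′. The first and last pieces share no outer vertex outside C, because such a vertex would belong to the strong component C. So this route is a path, and it equals P_ij′. It meets C and agrees with P_ij up to C. All the assertions follow. ∎

## 4. Proof of Theorem 1

### The code

We give the code for any partial IC structure. Let Z be the set of vertices on outer cycles, and let W be the set of other outer vertices. Define I × I matrices L and M with entries 0 and 1. Both have unit diagonal, and for i ≠ j,

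- L_ij = 1 exactly when P_ij exists;
- M_ij = 1 exactly when P_ij exists and avoids Z.

**Proposition 9.** For every partial IC structure and every finite field F,

mr_F(D) ≤ N − K − ν + rank_F M ≤ N − K − ν + c + rank_F L.

*Proof.* For v ∈ I ∪ W, let σ_v be the sum of x_u over the out-neighbours u of v outside Z. Broadcast three groups of symbols. The first is the usual cycle code, and the second adapts the code of [3].

1. For each of ν disjoint outer cycles v_1 ⋯ v_k, send x_{v_1} − x_{v_2}, …, x_{v_{k−1}} − x_{v_k}. Send the other messages of Z uncoded.
2. For each w ∈ W, send y_w = x_w − σ_w.
3. Send a basis for the linear forms Σ_j M_ij x_j, i ∈ I.

The length is (|Z| − ν) + |W| + rank M = N − K − ν + rank M. Receivers in Z decode from group 1, and receivers in W decode from group 2.

An inner receiver i knows σ_i. In σ_i, repeatedly substitute x_w = y_w + σ_w for w ∈ W. This terminates because W induces an acyclic digraph. It gives

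σ_i = (a known linear combination of the y_w) + Σ_{j∈I} n_ij x_j,

where n_ij counts the walks of positive length from i to j with all internal vertices in W. Such walks repeat no internal vertex. So n_ii = 0 by condition 1, and n_ij = M_ij for j ≠ i by condition 2. Receiver i thus learns Σ_{j≠i} M_ij x_j. Group 3 gives it Σ_j M_ij x_j, and the difference is x_i.

Finally, Lemma 8 gives

M = L − Σ_C 1_{A′_C} (1_{B_C})ᵀ,

where 1_X is the indicator vector of X. Hence rank M ≤ rank L + c. ∎

In an IC structure L is the all-ones matrix, so rank M ≤ c + 1. Explicitly, in group 3 it suffices to send the sum of all inner messages and, for each C, the sum over B_C. Using the binary code on each bit position proves the upper bound for every t. By Proposition 6 the construction takes polynomial time.

### The lower bound

Let U be a set of ν outer vertices meeting every outer cycle. Since ν ≥ 1, some P_ij meets U. Consider the set consisting of i, j and all outer vertices outside U.

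This set contains no outer cycle, and no cycle with exactly one inner vertex. A cycle in it through both i and j would contain P_ij, which meets U. So the set is acyclic, and mais(D) ≥ N − K − ν + 2.

This proves the general bounds, which coincide when c = 1.

### At most four inner vertices

By (∗) and Lemma 4, every cyclic component has |A_C| ≥ 2 and |B_C| ≥ 2. These sets are disjoint. So if K ≤ 4 and c ≥ 1, then K = 4 and A_C, B_C are complementary pairs.

We claim that no I-path meets two cyclic components. Suppose P_ij meets C and later C′. For each i′ ∈ A_C, the proof of Lemma 8 shows that P_i′j contains the part of P_ij after C. Hence A_C ⊆ A_{C′}, and so A_C = A_{C′}.

Fix a route from a vertex z ∈ C to a cycle Q in C′, and let p be its first vertex on Q. Every i′ ∈ A_{C′} has a route to z. That route avoids C′, because C′ cannot reach C in D − I. So every such i′ has a route that first meets Q at p. By Lemma 4, all I-paths meeting Q enter it at p. This contradicts (∗) and proves the claim.

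The sets A_C × (I ∖ A_C) are therefore pairwise disjoint. For two-element subsets A and A′ of a four-element set I, the sets A × (I ∖ A) and A′ × (I ∖ A′) are disjoint only if A′ = I ∖ A. Hence c ≤ 2. If c = 2, then M is block diagonal with two all-ones blocks. So rank M = 2, and Proposition 9 meets the lower bound. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2(a)

We use the standard passage from index codes to guessing games [11].

**Fibre principle.** Given a p-bit code for n messages of t bits, some codeword is produced by at least 2^{nt−p} message vectors. On this set of vectors, each x_v is a function of the messages of the out-neighbours of v.

Let I = {1,…,5}, and define D by the following out-neighbourhoods.

| Vertex | Out-neighbours | Vertex | Out-neighbours |
|---|---|---|---|
| 1 | 2, 4, p | p | q, 5 |
| 2 | 1, 4, r | q | p, r |
| 3 | 2, 4, p′ | r | q, 3 |
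| 4 | 2, 3, r′ | p′ | q′, 5 |
| 5 | 1, 2, 3, 4 | q′ | p′, r′ |
| | | r′ | q′, 1 |

The component p ↔ q ↔ r supplies one I-path for each pair in {1,2} × {3,5}. The component p′ ↔ q′ ↔ r′ does so for {3,4} × {1,5}. All other pairs are joined by arcs. So D is an IC structure with N = 11, K = 5 and ν = c = 2. Theorem 1 gives 6 ≤ β ≤ β_1 ≤ 7.

**Two-bit messages.** Write x_v = (y_v, z_v), and send these twelve bits:

- y_1 + y_2 + y_4, y_3 + y_5, z_2 + z_3 + z_4, z_1 + z_5;
- y_p + y_q, z_p + z_5, y_r + z_q, z_r + z_3;
- y_{p′} + y_5, z_{p′} + y_{q′}, y_{r′} + y_1, z_{r′} + z_{q′}.

The outer receivers decode directly from the last two lines. From those lines, receivers 1, 2, 3, 4 also learn z_5, z_3, y_5, y_1 respectively. All inner receivers then decode from the first line. Hence β_2 = β = 6.

**One-bit messages.** Suppose a six-bit code exists, and take a fibre with at least 32 vectors. On it, the five bits x_q, x_{q′}, x_2, x_4, x_5 determine x_p and x_{p′}, then x_1 and x_3, and then x_r and x_{r′}. So these five bits take all 32 values.

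The bit x_q is a function of (x_p, x_r), and one of its two values has at most two preimages. Fix x_q at such a value, and fix x_{q′} in the same way. On the remaining set X:

- (x_2, x_4, x_5) takes all eight values;
- (x_p, x_r) takes at most two values;
- x_p is a function of x_5, and x_r is a function of x_3.

*Claim.* On X, either x_1 is a function of (x_2, x_4), or x_3 + x_5 is constant.

If x_p is constant, the first alternative holds by receiver 1. If x_r is constant, then x_2 is a function of (x_1, x_4), so (x_1, x_2, x_4) takes at most four values. As (x_2, x_4) already takes four values, the first alternative holds again. Otherwise x_p + x_5 and x_r + x_3 are both constant. Moreover (x_p, x_r) takes two values that differ in both coordinates, so x_p + x_r is constant. This gives the second alternative.

The digraph has a symmetry exchanging 1 with 3, 2 with 4, and primed with unprimed vertices. So also either x_3 is a function of (x_2, x_4), or x_1 + x_5 is constant.

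The bits x_1 and x_3 are not both functions of (x_2, x_4), since otherwise x_5 would be too. By symmetry assume that x_1 is not. Then x_3 + x_5 is constant. So x_3 is not a function of (x_2, x_4) either, and x_1 + x_5 is constant. Now x_2, being a function of (x_1, x_4, x_r), is a function of (x_4, x_5). This is a contradiction, so β_1 = 7. ∎

## 6. Proof of Theorem 2(b)–(d)

In a partial IC structure, an ordered pair of distinct inner vertices is *missing* if it has no I-path. A *rectangle* is a nonempty set of the form A × B.

**Lemma 10 (completion).** Let G be a partial IC structure with no outer cycles, whose missing pairs are partitioned into c rectangles. Then one can construct an IC structure D whose outer cycles are exactly c disjoint digons and such that

f(D) = f(G) + c for each f ∈ {mais, β, β_t, mr_F}.

It has twice as many inner vertices as G, and 2c more outer vertices.

*Proof.* Replace each inner vertex i by two inner copies i⁰ and i¹ joined by a digon. Keep one copy of each outer vertex. Replace each arc u → v by all arcs from copies of u to copies of v. For each rectangle A × B, add a new outer digon h⁰ ↔ h¹ and the arcs

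iᵉ → hᵉ → jᵉ for i ∈ A, j ∈ B and e ∈ {0,1}.

There is exactly one I-path from a copy of i to a different vertex that is a copy of j. If i = j, it is a single arc. If P_ij exists in G, it is the copy of that path. If (i,j) is missing, it passes through the digon of its rectangle. No cycle has exactly one inner vertex, because G has no such cycle and A ∩ B = ∅ for each rectangle. Every arc and outer vertex lies on one of these I-paths. So D is an IC structure with the stated outer cycles.

*Upper bounds.* Apply any code for G to the messages x_{i⁰} + x_{i¹} and the old outer messages. Also send x_{h⁰} + x_{h¹} for each new outer digon. Every copy of a vertex of G has the side information required by the code. An inner copy recovers its own message by subtracting that of its twin. This proves f(D) ≤ f(G) + c for the coding parameters.

An acyclic set in D contains at most one vertex of each digon. After removal of the new outer vertices, it is a copy of an acyclic set in G. So the same inequality holds for mais.

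*Lower bounds.* The vertices i⁰, the old outer vertices and the vertices h¹ induce G together with c isolated vertices. None of the parameters increases on passing to an induced subgraph. Adding an isolated vertex clearly raises mais and mr_F by one.

It also raises β_t by at least one. Indeed, an isolated receiver decodes from the codeword alone. So some value of its message occurs with at most 2^{p−t} of the p-bit codewords. Fixing that value gives a (p − t)-bit code for the other receivers. Taking the infimum over t gives the statement for β. ∎

### Part (d)

Regard every vertex of G as inner. Partition the missing pairs by their first coordinate into at most n rectangles, and apply Lemma 10. ∎

### Part (b)

Let G have inner vertices 1,…,5, outer vertices r and s, and arcs

1 → {2, r}, 2 → {1, 3, r}, 3 → {1, 2, 4, 5}, 4 → {1, s}, 5 → {1, 4, s}, r → {4, 5}, s → {2, 3}.

This is a partial IC structure with no outer cycles. Its only missing pairs are (1,3) and (4,5). By Lemma 10 it suffices to prove that mais(G) ≤ 4 and β(G) ≥ 9/2.

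The cycles (3,4,s) and (1,r,5) are disjoint and avoid vertex 2. So a two-vertex set meeting all cycles avoids 2. The digons 1 ↔ 2 and 2 ↔ 3 then force it to be {1,3}, which misses the cycle (2,r,4,s). Hence mais(G) ≤ 4.

Given a code of rate R, choose a uniformly random vector from a largest fibre. Let h(S) be the entropy of its coordinates in S, divided by t, and let V be the vertex set. Then h(V) ≥ 7 − R, and each coordinate has h ≤ 1. The decoding functions give:

- h(1,2,r) ≤ 2, because coordinates 2 and r determine 1;
- h(1,r,s) ≤ 2, because 1 and s determine 4, 5 and r;
- h(1,2,r,s) = h(V), because these coordinates determine 4, 5 and 3;
- h(V) ≤ h(1,r) + 1, because 1, 3 and r determine 2, s, 4 and 5.

By submodularity,

2h(V) ≤ h(1,2,r,s) + h(1,r) + 1 ≤ h(1,2,r) + h(1,r,s) + 1 ≤ 5.

Hence R ≥ 9/2. ∎

### Part (c)

The two possible values come from Theorem 1 with ν = c = 2.

We reduce from satisfiability. Replace each literal ¬v by a new variable v̄, and add the clause ¬v ∨ ¬v̄ for every original variable v. This preserves satisfiability. So we may assume that every clause is all positive or all negative, that both kinds occur, and that the variables within a clause are distinct.

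**Construction.** Create an inner vertex for each variable. We also build four disjoint sets A_1, B_1, A_2, B_2 of inner vertices.

For each clause, with variables v_1,…,v_k, create new inner vertices u_0,…,u_k and w_1,…,w_k, and new outer vertices z_1,…,z_k. Put u_0 in A_2 and u_k in B_2. For 1 ≤ m ≤ k:

- if the clause is positive, put w_m in A_1 and add all arcs {v_m, w_m} → z_m → {u_{m−1}, u_m};
- if the clause is negative, put w_m in B_1 and add all arcs {u_{m−1}, u_m} → z_m → {v_m, w_m}.

Each outer vertex supplies I-paths for a 2 × 2 rectangle, which we call its *block*. A pair in a block contains exactly one u-vertex. That vertex determines the clause, and the other coordinate determines m. Pairs in A_1 × B_1 contain no u-vertex, and pairs in A_2 × B_2 contain two. So the blocks and these two rectangles are pairwise disjoint, and none meets the diagonal.

Add an arc for every ordered pair of distinct inner vertices outside all these rectangles. The result G is a partial IC structure with no outer cycles. Its missing pairs are A_1 × B_1 and A_2 × B_2. Let ℓ be its number of outer vertices.

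Call an I × I matrix T *admissible* if it has nonzero diagonal, vanishes on A_1 × B_1 and A_2 × B_2, and has rank at most one on each block.

Take any matrix allowed in the rank formula for mr_F(G). Its outer rows and columns form an invertible diagonal submatrix, and the Schur complement of that submatrix is admissible. Conversely, every admissible T arises in this way: factor each block as a column times a row, and use the inner arcs and the diagonal for the other entries. Hence

mr_F(G) = ℓ + min{rank T : T admissible}.

Every admissible T has rank at least two, since a missing pair gives an invertible triangular 2 × 2 submatrix. The completion D of G has N − K = ℓ + 4 and mr_F(D) = mr_F(G) + 2. So it remains to show that an admissible matrix of rank two exists exactly when the formula is satisfiable.

**From an assignment to a matrix.** Colour each variable vertex by its truth value, 0 or 1. Give A_1 colour 1 and B_1 colour 0. In each clause choose a satisfied literal, with index m. Give u_0,…,u_{m−1} colour 0 and u_m,…,u_k colour 1.

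Let T_ij be 1 if i and j have the same colour, and 0 otherwise. This matrix has rank two and unit diagonal, and it vanishes on both missing rectangles. In the chosen block of a clause, v_m and w_m have the same colour. In every other block, the two u-vertices have the same colour. So each block has two equal rows or two equal columns, and T is admissible.

**From a matrix to an assignment.** Let T be admissible of rank two. Write T_ij = f_i(g_j), where the f_i are nonzero linear functionals on F² and the g_j are nonzero vectors. Define the lines R_i = ker f_i and S_j = span(g_j). Then T_ij = 0 exactly when R_i = S_j. Admissibility gives:

- R_i ≠ S_i for every i;
- for e = 1, 2 there is a line Λ_e with R_i = S_j = Λ_e for all i ∈ A_e and j ∈ B_e;
- for each block {i,i′} × {j,j′}, either R_i = R_{i′} or S_j = S_{j′}.

The last statement holds because the block is a singular product of two 2 × 2 matrices.

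Declare a variable v true exactly when R_v = Λ_1.

In a positive clause, S_{u_0} ≠ R_{u_0} = Λ_2 = S_{u_k}. So S_{u_{m−1}} ≠ S_{u_m} for some m. The corresponding block forces R_{v_m} = R_{w_m} = Λ_1, so v_m is true.

In a negative clause, R_{u_0} = Λ_2 = S_{u_k} ≠ R_{u_k}. So R_{u_{m−1}} ≠ R_{u_m} for some m. The corresponding block forces S_{v_m} = S_{w_m} = Λ_1. Hence R_{v_m} ≠ Λ_1, and v_m is false.

Every clause is satisfied. This completes the proof of Theorem 2. ∎

## 7. Consequences

**An additive error linear in c is unavoidable.** For c ≥ 2 and K ≥ 5, Theorem 1 determines the optimum only to within c − 1. Take m ≥ 2 disjoint copies of the digraph G from part (c). Their missing pairs form 3m rectangles: two within each copy, and one from each copy to all the others. Minimum rank is additive over disjoint unions. So the completion has c = 3m, and its values of mr_F in the satisfiable and unsatisfiable cases differ by m. Unless P = NP, no polynomial-time algorithm therefore finds, for every IC structure with c ≥ 1, a scalar linear code of length less than mr_F + c/3.

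**Nonlinear codes can save much more.** Lubetzky and Stav [12] proved that for every ε > 0 and all large n there is an n-vertex instance with mr_{F₂} ≥ n^{1−ε} and β_1 ≤ n^ε. By Theorem 2(d), there are IC structures on at most 4n vertices with mr_{F₂} − β_1 ≥ n^{1−ε} − n^ε.
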